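\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\w}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Completeness and instability rate for NLS breathers]{Completeness of squared eigenfunctions and the sharp instability rate for breathers of the focusing NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
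We study the focusing nonlinear Schr\"odinger equation linearized at a breather, and settle the completeness problem posed by Haragus and Pelinovsky. At the Akhmediev breather, their solutions form a Riesz basis of the periodic space, and the basis property extends to multi-breathers. At the Kuznetsov--Ma breather, their conjectured expansion is false: its terms span a hyperplane of $L^2(\R)$. We prove a corrected expansion, which contains a fourth discrete mode, and determine the spectrum and the point spectrum of the monodromy operator. Finally, for every solution obtained from the constant wave by finitely many Darboux transformations, we show that the norm of the linearized flow in $L^2(\R)$ is bounded above and below by constant multiples of $e^{|t|}$.
\end{abstract}

\maketitle

\section{Introduction}

Breathers of the focusing nonlinear Schr\"odinger (NLS) equation are the standard models of rogue waves. In the frame rotating with the background, the equation reads
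\begin{equation}\label{nls}
iu_t+\tfrac12u_{xx}+(|u|^2-1)u=0 .
\end{equation}
One Darboux transformation of $u=1$, with a parameter $\lambda_0>0$, produces three classical solutions:
\begin{itemize}
\item for $\lambda_0<1$, the Akhmediev breather (AB) \cite{AEK}, which is periodic in $x$ with wave number $2\sqrt{1-\lambda_0^2}$;
\item for $\lambda_0=1$, Peregrine's rogue wave (PRW) \cite{Per}, which is rational;
\item for $\lambda_0>1$, the Kuznetsov--Ma breather (KMB) \cite{Kuz,Ma},
\begin{equation}\label{KMB}
u=-1+\frac{2(\lambda_0^2-1)\cos(\lambda_0\beta t)+i\lambda_0\beta\sin(\lambda_0\beta t)}{\lambda_0\cosh(\beta x)-\cos(\lambda_0\beta t)},\qquad \beta=2\sqrt{\lambda_0^2-1}.
\end{equation}
\end{itemize}
Complex parameters and repeated transformations give moving breathers, multi-breathers and rogue waves of higher order. Small perturbations of these solutions obey
\begin{equation}\label{lin}
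iv_t+\tfrac12v_{xx}+(2|u|^2-1)v+u^2\bar v=0 .
\end{equation}

Nonlinear instability of the classical breathers was studied in \cite{Mun,AFM}. The linear problem \eqref{lin} is delicate because its coefficients depend on time. For KMB, Floquet multipliers were computed numerically in \cite{Cue}. On this evidence, Zweck, Latushkin, Marzuola and Jones \cite{Z} conjectured that the essential spectrum of the monodromy operator is determined by the background. For AB, Grinevich and Santini \cite{GS} found two growing periodic solutions that earlier work had missed. They argued that every periodic multi-breather is linearly unstable, and proved this for the breather with one unstable mode; see also \cite{GStalk}. For solutions with $u-1\in L^1(\R)$, and for PRW in particular, Bilman and Miller \cite[Section 3.4]{BM} represented localized solutions of \eqref{lin} by contour integrals of squared eigenfunctions.

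Our starting point is the work of Haragus and Pelinovsky \cite{HP}. Besides the modes inherited from the background, they constructed six periodic solutions of \eqref{lin} at AB and three decaying solutions at KMB \cite[Theorems 1 and 2]{HP}. They conjectured an expansion of every $L^2$ solution at KMB in terms of these functions, and left completeness open in both cases. We answer these questions and determine the rate of the instability.
\begin{itemize}
\item For every breather, of any order, the linearized flow in $L^2(\R)$ is given by a contour integral (Theorem~\ref{t:formula}), and its norm is comparable to $e^{|t|}$ (Theorem~\ref{t:growth}).
\item The set of solutions found in \cite{HP} for AB is complete. Theorem~\ref{t:AB} gives a Riesz basis for all multi-breathers with distinct parameters in $(0,1)$ and all admissible periods.
\item The set proposed in \cite{HP} for KMB is incomplete, with codimension exactly one. Theorem~\ref{t:KMB} gives the correct expansion for all $L^2$ data, and also proves the conjecture of \cite{Z}.
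\end{itemize}

Completeness of squared eigenfunctions on the zero background goes back to Kaup \cite{Kaup}, and its proof by contour integration to Gerdjikov and Khristov \cite{GK}. A contour passing around all singularities of the nonzero background is used in \cite{BM}. Theorem~\ref{t:formula} is a formula of that type, proved directly and with no decay assumption on $u$. The importance of a pole at the branch points, and of the associated principal value, was shown for dark solitons of the defocusing equation by Ossi, Prinari and Yang \cite{OPY}. Our main tool is a cancellation among residues (Lemma~\ref{l:res}), which holds regardless of the position and the order of the poles.

Section~\ref{s:prelim} collects the facts about integrability that we need. General breathers are treated in Section~\ref{s:gen}, AB in Section~\ref{s:AB}, and KMB in Section~\ref{s:KMB}. Section~\ref{s:concl} lists remaining questions. The estimates behind Theorem~\ref{t:growth} are in Appendix~\ref{a:growth}.

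\section{Preliminaries}\label{s:prelim}

\subsection{Lax system}
Equation \eqref{nls} is the compatibility condition of $\varphi_x=U\varphi$, $\varphi_t=V\varphi$, where
\begin{equation}\label{lax}
U=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix},\qquad
V=i\begin{pmatrix}\lambda^2+\frac12(|u|^2-1)&\lambda u+\frac12u_x\\-\lambda\bar u+\frac12\bar u_x&-\lambda^2-\frac12(|u|^2-1)\end{pmatrix}.
\end{equation}
We call $\varphi$ a \emph{Lax solution at $\lambda$}. In that case $\varphi^\dagger:=(-\bar\varphi_2,\bar\varphi_1)^T$ is a Lax solution at $-\bar\lambda$.

We work with the complexification of \eqref{lin},
\begin{equation}\label{linC}
i\begin{pmatrix}1&0\\0&-1\end{pmatrix}W_t+\frac12W_{xx}+\begin{pmatrix}2|u|^2-1&u^2\\ \bar u^2&2|u|^2-1\end{pmatrix}W=0 .
\end{equation}
Solutions $v$ of \eqref{lin} correspond to the solutions $\mathbf v=(v,\bar v)^T$ of \eqref{linC} fixed by the conjugation $\cC f=(\bar f_2,\bar f_1)^T$. For bounded smooth $u$, equation \eqref{linC} is a bounded perturbation of a unitary flow. It therefore has an invertible propagator $S(t,s)$ in $L^2(\R)$, and also in $L^2_{\rm per}(0,L)$ if $u$ is $L$-periodic. This propagator has the same norm as that of \eqref{lin}. It preserves the bilinear form
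\[
\omega(f,g)=\int\det(f,g)\,dx,
\]
where the integral is over $\R$ or $(0,L)$.

For $a,b\in\C^2$, put $a\star b=(a_1b_1,-a_2b_2)^T$, and let $a\otimes b$ be the matrix $f\mapsto a\det(b,f)$. We apply $\star$ to matrices column by column, so that
\begin{equation}\label{star}
(a\otimes b)\star(a'\otimes b')=(a\star a')\otimes(b\star b').
\end{equation}

\begin{proposition}\label{p:sq}
Let $\varphi,\phi$ be Lax solutions at $\lambda$, and let $\psi$ be a Lax solution at $\mu$. Then $\varphi\star\phi$ solves \eqref{linC}, and
\begin{equation}\label{wr}
2(\mu-\lambda)\det(\varphi\star\phi,\psi\star\psi)=\partial_x\big[\det(\varphi,\psi)\det(\phi,\psi)\big].
\end{equation}
\end{proposition}

\begin{proof}
The first claim is classical; see \cite[Proposition 1 and Table 1]{HP}. The second follows from $\partial_x\det(\varphi,\psi)=(\lambda-\mu)(\varphi_1\psi_2+\varphi_2\psi_1)$.
\end{proof}

\subsection{Darboux transformation}
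Let $\re\lambda_0>0$ and let $\chi=(p,q)^T$ be a nonzero Lax solution for $u$ at $\lambda_0$. Let $P(x,t)$ be the orthogonal projection onto $\chi^\dagger$. Then
\begin{equation}\label{DT}
\hat u=u+\frac{4(\re\lambda_0)\,p\bar q}{|p|^2+|q|^2}
\end{equation}
solves \eqref{nls}, and the matrix
\[
D_0(\lambda)=I+\frac{2\re\lambda_0}{\lambda-\lambda_0}P,\qquad D_0(\lambda)^{-1}=D_0(-\bar\lambda)^*=I-\frac{2\re\lambda_0}{\lambda+\bar\lambda_0}P,
\]
maps Lax solutions for $u$ to Lax solutions for $\hat u$ \cite[Section 2.2]{HP}. We also use Bianchi permutability \cite{TU}. If $\chi_a,\chi_b$ are Lax solutions for $u$ at $\lambda_a\ne\lambda_b$, then transforming with $\chi_a$ and then $D_a(\lambda_b)\chi_b$ gives the same solution as transforming with $\chi_b$ and then $D_b(\lambda_a)\chi_a$.

A \emph{breather with parameters $\lambda_1,\dots,\lambda_n$} is a solution obtained from $u=1$ by $n\geq0$ successive transformations. The numbers $\lambda_j$ in the open right half-plane are arbitrary and may be repeated, and the Lax solutions used at each step are arbitrary. We write
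\[
D=D_n\cdots D_1,\qquad d(\lambda)=\det D=\prod_j\frac{\lambda+\bar\lambda_j}{\lambda-\lambda_j},\qquad \Lambda=\{\lambda_j,-\bar\lambda_j:1\le j\le n\}.
\]
By \eqref{lax}, $P_x$ and $P_t$ are polynomial in $P,u,\bar u,u_x,\bar u_x$. By induction, $u$, the projections $P_j$ and all their derivatives are bounded on $\R^2$ by constants depending only on the parameters.

\section{Breathers on the constant-amplitude background}\label{s:gen}

In this section $u$ is an arbitrary breather.

\subsection{Squared eigenfunctions}
The curve $\lambda^2+k^2/4=1$ is parametrized by $\zeta=\lambda+ik/2\in\C\setminus\{0\}$, and changing $k$ to $-k$ changes $\zeta$ to $1/\zeta$. Applying $D$ to the exponential Lax solutions of $u=1$, we define
\[
\psi_{k,\lambda}=D(x,t;\lambda)\begin{pmatrix}\zeta^{1/2}\\-\zeta^{-1/2}\end{pmatrix}e^{\frac{ik}2(x+i\lambda t)},\qquad
\Psi_{k,\lambda}=\frac{\psi_{k,\lambda}\star\psi_{k,\lambda}}{d(\lambda)} .
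\]
Each $\Psi_{k,\lambda}$ solves \eqref{linC}. We have $\det(\psi_{k,\lambda},\psi_{-k,\lambda})=-ik\,d(\lambda)$. The identity $(D(\lambda)h)^\dagger=\overline{d(\lambda)}D(-\bar\lambda)h^\dagger$ gives
\begin{equation}\label{conj}
\cC\Psi_{k,\lambda}=\Psi_{-\bar k,-\bar\lambda}.
\end{equation}
For real $k\neq0,\pm2$, the four functions $\Psi_{\pm k,\pm\lambda}$ span the complexification of the solutions called Pairs I and III in \cite{HP}.

Multiplying out $D$, we obtain a finite sum
\begin{equation}\label{sep}
\Psi_{k,\lambda}(x,t)=e^{ikx-k\lambda t}\sum_jr_j(\zeta)\,a_j(x,t).
\end{equation}
The vectors $a_j$ are bounded with all derivatives. The scalar functions $r_j$ are rational, are regular for finite $\lambda\notin\Lambda$, and are $O(|k|)$ as $k\to\infty$.

Put $X=x-y$ and $\tau=t-s$. Our central object is the matrix
\begin{equation}\label{E}
E(x,t;y,s;k)=\sum_{\lambda=\pm\sqrt{1-k^2/4}}\frac{\Psi_{k,\lambda}(x,t)\otimes\Psi_{-k,\lambda}(y,s)}{2ik\lambda}
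=e^{ikX}\sum_{j,l}m_{jl}(k,\tau)\,a_j(x,t)\otimes a_l(y,s),
\end{equation}
where $m_{jl}=\sum_\lambda r_j(\zeta)r_l(1/\zeta)e^{-k\lambda\tau}/(2ik\lambda)$. The sum over the two roots removes the singularity at $\lambda=0$. Hence $E$ and the $m_{jl}$ are meromorphic in $k\in\C$, with poles in the finite set
\[
\cP=\{0\}\cup\{\pm2\sqrt{1-\mu^2}:\mu\in\Lambda\},\qquad \cP\cap\R\subset(-2,2).
\]
Fix $\rho>2$ with $\cP\subset\{|k|<\rho\}$. For real $|k|\ge\rho$ the roots $\lambda$ are imaginary, so the $m_{jl}$ are bounded there uniformly in $\tau$. We shall often use the following consequence of Plancherel's theorem:
\begin{equation}\label{planch}
\text{the kernel }\ \int_\R m(k)e^{ikX}dk\ a_j(x,t)\otimes a_l(y,s)\ \text{ has norm at most }C\sup|m|\text{ on }L^2(\R).
\end{equation}

Next, define
\[
G_{k,\lambda}=\frac{\psi_{k,\lambda}(x,t)\otimes\psi_{-k,\lambda}(y,s)}{ik\,d(\lambda)}=M_{k,\lambda}\,e^{\frac{ik}2(X+i\lambda\tau)},
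\]
where
\begin{equation}\label{M}
M_{k,\lambda}=D(x,t;\lambda)\left[\frac12I+\frac1{ik}\begin{pmatrix}\lambda&1\\-1&-\lambda\end{pmatrix}\right]D(y,s;\lambda)^{-1}.
\end{equation}
The matrix $G_{k,\lambda}$ sends $\psi_{k,\lambda}(y,s)$ to $\psi_{k,\lambda}(x,t)$ and annihilates $\psi_{-k,\lambda}(y,s)$. Therefore
\begin{equation}\label{Phi}
G_{k,\lambda}+G_{-k,\lambda}=\Phi(x,t;y,s;\lambda),
\end{equation}
where $\Phi$ is the matrix Lax solution equal to $I$ at $(y,s)$. This matrix is \emph{entire} in $\lambda$. By \eqref{star} and $k\,dk=-4\lambda\,d\lambda$,
\begin{equation}\label{EG}
E\,dk=\sum_\lambda\frac{ik}{2\lambda}\,G_{k,\lambda}\star G_{k,\lambda}\,dk=-2i\sum_\lambda G_{k,\lambda}\star G_{k,\lambda}\,d\lambda .
\end{equation}

\begin{lemma}\label{l:res}
The following hold for all $(x,t)$ and $(y,s)$.
\begin{enumerate}
\item The residues of $E$ at the points of $\cP$ add up to zero.
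\item At each point of $\cP\setminus\{0\}$, each of the two terms $\frac{ik}{2\lambda}G_{k,\lambda}\star G_{k,\lambda}$ has a pole of order at most $2n$. The coefficients of its principal part are bounded by $C(1+|X|+|\tau|)^{2n}$, where $C$ depends only on the parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a local branch $k(\lambda)$, write $G_\pm$ and $M_\pm$ for the values at $(\pm k(\lambda),\lambda)$. Then $G_+\star G_-=M_+\star M_-$, and \eqref{Phi} gives
\begin{equation}\label{cancel}
G_+\star G_++G_-\star G_-=\Phi\star\Phi-2M_+\star M_- .
\end{equation}

(1) Take the branch with $ik\sim2\lambda$ at infinity. By \eqref{EG}, the integral of $E$ over a large circle is $-2i$ times the integral of \eqref{cancel} over a large loop in the $\lambda$-plane. The entire function $\Phi\star\Phi$ contributes nothing. By \eqref{M},
\begin{equation}\label{Minf}
M_+=\operatorname{diag}(1,0)+O(\lambda^{-1}),\qquad M_-=\operatorname{diag}(0,1)+O(\lambda^{-1}).
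\end{equation}
Both matrices have rank one, so $(M_+)_{22}$ and $(M_-)_{11}$ are $O(\lambda^{-2})$. Hence $M_+\star M_-=O(\lambda^{-2})$, and the integral vanishes.

(2) At such a point $k\lambda\ne0$, so $k$ and $\lambda$ are both local coordinates. The matrices $M_\pm$ have poles of order at most $n$, with Laurent coefficients bounded uniformly in $x,t,y,s$. We have $G_\pm\star G_\pm=M_\pm\star M_\pm\,e^{\pm ik(X+i\lambda\tau)}$. At the point in question, one of the two exponentials has modulus at most one. Expanding it in a Taylor series proves the bound for that sign. The bound for the other sign then follows from \eqref{cancel}, since $\Phi\star\Phi$ has no pole.
\end{proof}

\subsection{Localized solutions}
Let $\Gamma_+$ and $\Gamma_-$ be the real line, oriented to the right, with $[-\rho,\rho]$ replaced by the upper and the lower half of the circle $|k|=\rho$, respectively.

\begin{theorem}\label{t:formula}
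For every breather and every $f\in C_c^\infty(\R;\C^2)$,
\begin{equation}\label{formula}
\big(S(t,s)f\big)(x)=\frac1{2\pi}\int_{\Gamma_\pm}\int_\R E(x,t;y,s;k)f(y)\,dy\,dk .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:res}(1), both contours define the same function $W(x,t)$. By \eqref{E}, the inner integral and its derivatives in $(x,t)$ decay rapidly as $k\to\pm\infty$. So $W$ is a smooth solution of \eqref{linC}. The two rays contribute a function in $H^2(\R)$, by Plancherel's theorem. The half-circle contributes a function which, with its derivatives, is $O((1+|x|)^{-1})$; here we use $\Gamma_+$ for $x\ge0$ and $\Gamma_-$ for $x\le0$. Thus $W(\cdot,t)$ is locally bounded in $H^2(\R)$. By uniqueness, it remains to show that $W(\cdot,s)=f$.

At $t=s$ the function $e^{-ikX}E$ is meromorphic in $k$, and it tends to $I$ at infinity by \eqref{EG} and \eqref{Minf}. It is therefore $I$ plus a finite sum of terms $c(x,y)(k-k_0)^{-m}$, with $k_0\in\cP$, $m\geq1$ and smooth $c$. The term $I$ contributes $f(x)$. For $h\in C_c^\infty(\R)$, Jordan's lemma gives
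\[
\frac1{2\pi}\int_{\Gamma_+}\int_\R\frac{e^{ikX}h(y)}{(k-k_0)^m}\,dy\,dk=-i\int_x^\infty\Res_{k=k_0}\frac{e^{ikX}}{(k-k_0)^m}\,h(y)\,dy .
\]
So the other terms contribute $-i\int_x^\infty\big(\sum_{\cP}\Res E\big)f(y)\,dy$, which is zero by Lemma~\ref{l:res}(1).
\end{proof}

On the real $k$-axis, $|\re(k\lambda)|$ has maximum $1$, attained at $k=\pm\sqrt2$. This is the largest growth rate of the background. The next theorem shows that no breather changes it, even by an unbounded factor of subexponential size.

\begin{theorem}\label{t:growth}
For every breather there are $c,C>0$ such that, in the operator norm of $L^2(\R)$,
\[
\|S(t,s)\|\le Ce^{|t-s|},\qquad \|S(t,0)\|\ge ce^{|t|}\qquad(t,s\in\R).
\]
The constant $C$ depends only on the parameters $\lambda_j$. If no parameter equals $1/\sqrt2$, then $\|S(t,s)\|\ge ce^{|t-s|}$ for all $t$ and $s$.
\end{theorem}

The proof is given in Appendix~\ref{a:growth}. Both theorems cover PRW, rogue waves of every order, and AB under localized perturbations.

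\section{Akhmediev breather (AB)}\label{s:AB}

Let $L>0$ and $\K=\frac{2\pi}L\mathbb Z$. In this section the parameters $\lambda_1,\dots,\lambda_n\in(0,1)$ are distinct and satisfy
\[
k_j:=2\sqrt{1-\lambda_j^2}\in\K .
\]
AB is the case $n=1$, and $L$ may be any multiple of its period. The Lax solution used at step $j$ is the image under $D_{j-1}\cdots D_1(\lambda_j)$ of a Lax solution for $u=1$, which is $L$-periodic or $L$-antiperiodic. By induction, $u$ and $D$ are $L$-periodic. Moreover, $\cP=\{0,\pm k_1,\dots,\pm k_n\}\subset\K$.

We consider two sets of periodic solutions of \eqref{linC}. The family $\mathcal B$ consists of the functions
\[
k^{-1}\Psi_{k,\lambda},\qquad k\in\K\setminus\cP,\quad\lambda=\pm\sqrt{1-k^2/4}.
\]
If $2\in\K$, the two roots merge at $k=\pm2$. We then use $\Psi_{k,\lambda}$ and $\partial_\lambda\Psi_{k,\lambda}$ at $\lambda=0$. The derivative is taken along the curve, and it is periodic because $dk/d\lambda=0$ there.

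The space $\cV$ consists of the $L$-periodic elements of the linear span of the functions
\begin{equation}\label{jets}
\partial_\lambda^l(\varphi\star\phi)\big|_{\lambda=\mu},\qquad l\ge0,\quad\mu\in\{\pm1,\pm\lambda_1,\dots,\pm\lambda_n\},
\end{equation}
where $\varphi,\phi$ are Lax solutions holomorphic in $\lambda$ near $\mu$.

\begin{theorem}\label{t:AB}
Under these assumptions the following hold.
\begin{enumerate}
\item The space $\cV$ has dimension $4n+2$.
\item At every time $t$, the family $\mathcal B$ and any basis of $\cV$ together form a Riesz basis of $L^2_{\rm per}(0,L)$. Every solution of \eqref{linC} in this space has a unique expansion in this basis, with constant coefficients in $\ell^2$.
\item For each $j$, there is $W\in\cV$ with $\|W(\cdot,t)\|_{L^2(0,L)}\ge e^{k_j\lambda_jt}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=1$, the six independent solutions of \cite[Theorem 1]{HP} are periodic combinations of the functions \eqref{jets}. By (1) they are a basis of $\cV$. Hence the set of solutions described in \cite[Section 4.2.4]{HP} is complete, and the restriction $L\notin\pi\mathbb N$ made there is removed by adding $\partial_\lambda\Psi$. Item (3) gives the linear instability of multi-breathers predicted in \cite{GS}.
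\end{remark}

Since $S(t,0)$ is an isomorphism, it suffices to prove (1) and (2) at $t=0$. We write $\mathcal H$ for the closed span of $\mathcal B$ at that time.

\subsection{Solutions related to $k\notin\cP$}
Integrating \eqref{wr} over $(0,L)$ and using the periodicity of $D$, we get, for any two points of the curve with $\lambda\ne\lambda'$ outside $\Lambda$,
\begin{equation}\label{gram}
\omega(\Psi_{k',\lambda'},\Psi_{k,\lambda})=\frac{e^{i(k+k')L}-1}{2(\lambda-\lambda')}\;
\frac{\det(\psi_{k',\lambda'},\psi_{k,\lambda})^2\big|_{x=0}}{d(\lambda)d(\lambda')} .
\end{equation}
Hence members of $\mathcal B$ with $\lambda\neq\lambda'$ are $\omega$-orthogonal. This includes the derivatives at $\lambda=0$, again because $dk/d\lambda=0$. Passing to the limit in \eqref{gram} gives
\[
\omega(\Psi_{-k,\lambda},\Psi_{k,\lambda})=2ik\lambda L,
\]
which is nonzero for $k\neq0,\pm2$.

Now let $\lambda,\lambda'$ be small. If $k$ is near $2$ and $k'$ is near $-2$, then \eqref{gram} equals $2iL(\lambda+\lambda')$ plus terms of higher order. If $k$ and $k'$ are near the same point $\pm2$, it vanishes to third order. So the four members of $\mathcal B$ with $|k|=2$ also have an invertible Gram matrix. Altogether, the Gram matrix of $\mathcal B$ with respect to $\omega$ is block diagonal, with invertible $4\times4$ blocks indexed by $|k|$.

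As $|k|\to\infty$ we have $D=I+O(1/k)$. The two members of $\mathcal B$ with wave number $k$ are then
\[
ie^{ikx}(1,0)^T+O(1/k),\qquad ie^{ikx}(0,1)^T+O(1/k).
\]
Let $J:\ell^2\to L^2_{\rm per}(0,L)$ send the unit vectors to the members of $\mathcal B$. It is a Hilbert--Schmidt perturbation of a multiple of an isometry whose range has codimension $2|\cP|=4n+2$. So $J$ is Fredholm of index $-(4n+2)$, and the Gram matrix shows that it is injective. Thus $\mathcal B$ is a Riesz basis of $\mathcal H$, the codimension of $\mathcal H$ is $4n+2$, and $\omega$ is nondegenerate on $\mathcal H$.

\subsection{Solutions related to $k\in\cP$}
We show that $\cV$ is $\omega$-orthogonal to $\mathcal H$. Let $W\in\cV$. Divide \eqref{wr} by the difference of the spectral parameters, and differentiate in the parameter of $\varphi$ and $\phi$. This gives
\[
\det(W,\Psi_{k,\lambda})=\partial_x\big[e^{ikx}r(x,\zeta)\big],
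\]
where $r$ is smooth in $x$, rational in $\zeta$, and regular for finite $k\notin\cP$. Since $W$ and $D$ are periodic, $\Delta(x,\zeta)=r(x+L,\zeta)-r(x,\zeta)$ satisfies $\partial_x(e^{ikx}\Delta)=0$. In particular $e^{ik}\Delta(1,\zeta)=\Delta(0,\zeta)$. But $e^{ik}=e^{\zeta-1/\zeta}$ is not rational, so $\Delta(0,\cdot)=0$. Therefore
\[
\omega(W,\Psi_{k,\lambda})=(e^{ikL}-1)\,r(0,\zeta).
\]
It follows that $W$ is $\omega$-orthogonal to every member of $\mathcal B$, and hence that $\cV\cap\mathcal H=\{0\}$.

\subsection{Completeness}
Let $f\in C_c^\infty(0,L)$ and
\[
g(x,t;k)=\int_0^LE(x,t;y,0;k)f(y)\,dy .
\]
For $t=0$, $x\in[0,L]$ and complex $|k|\ge\rho$, two integrations by parts in \eqref{E} give $|g|\le C|k|^{-2}e^{L|\im k|}$. Shifting the contours upward and downward, respectively, we find
\[
\int_{\R+i\rho}\frac{e^{ikL}g}{1-e^{ikL}}\,dk=0,\qquad\int_{\R-i\rho}\frac g{1-e^{ikL}}\,dk=0 .
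\]
Theorem~\ref{t:formula} and the residue theorem now yield, on $[0,L]$,
\[
f=\frac1{2\pi}\Big(\int_{\R+i\rho}-\int_{\R-i\rho}\Big)\frac{g\,dk}{1-e^{ikL}}
=\frac1L\sum_{k\in\K\setminus\cP}g(\cdot,0;k)+h(\cdot,0),
\]
where
\[
h(x,t)=-i\sum_{k\in\cP}\Res\frac{g(x,t;k)}{1-e^{ikL}} .
\]
The series converges uniformly and its terms lie in $\mathcal H$.

We claim that $h\in\cV$. The function $\psi_{k,\lambda}$ is a combination of the columns of the entire matrix $\Phi(x,t;0,0;\lambda)$, with coefficients that are independent of $(x,t)$ and locally meromorphic on the curve. So all Laurent coefficients of $\Psi_{k,\lambda}$ at $k\in\cP$ lie in the span of \eqref{jets}, and so does $h$. Since $g(x+L,t;k)=e^{ikL}g(x,t;k)$, Lemma~\ref{l:res}(1) gives
\[
h(x+L,t)-h(x,t)=i\sum_{k\in\cP}\Res g=0 ,
\]
which proves the claim. Thus $\mathcal H+\cV$ is dense. It is closed because $\mathcal H$ is closed and has finite codimension. Hence $L^2_{\rm per}(0,L)=\mathcal H\oplus\cV$, which proves (1) and (2).

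For (3), let $W_*\in\cV$ be the first nonzero Laurent coefficient of $\Psi_{k,\lambda}$ at $(k_j,\lambda_j)$. By \eqref{sep}, it is periodic and $O(e^{-k_j\lambda_jt})$. The form $\omega$ is nondegenerate on $\cV$, so there is $W\in\cV$ with $\omega(W_*,W)=1$. Then $1\le\|W_*(\cdot,t)\|\,\|W(\cdot,t)\|$ for all $t$, and a multiple of $W$ satisfies (3). This completes the proof of Theorem~\ref{t:AB}.

\section{Kuznetsov--Ma breather (KMB)}\label{s:KMB}

Let $u$ be given by \eqref{KMB}. Its period in time is $T=2\pi/(\lambda_0\beta)$, and $\cP=\{0,\pm i\beta\}$. We recall some formulas from \cite[Section 5]{HP}. With $\zeta_0=\lambda_0+\beta/2$ and $\theta=\frac\beta2(x+i\lambda_0t)$, the breather is generated by $\chi=\chi_++\chi_-$, where
\[
\chi_+=(\zeta_0^{1/2},-\zeta_0^{-1/2})^Te^{\theta},\qquad\chi_-=(-\zeta_0^{-1/2},\zeta_0^{1/2})^Te^{-\theta}.
\]
Put $N=|\chi|^2=4[\lambda_0\cosh(\beta x)-\cos(\lambda_0\beta t)]$. Two Lax solutions for $u$ at $\lambda_0$ are
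\[
\varphi_0=\frac{2\lambda_0}N\chi^\dagger,\qquad
\phi_0=\chi+4\big[-\lambda_0x+i(1-2\lambda_0^2)t+\beta^{-1}\sinh2\theta\big]\varphi_0 ,
\]
and $\det(\varphi_0,\phi_0)=-2\lambda_0$. They define four solutions $\w_j=(w_j,\bar w_j)^T$ through
\[
A:=\varphi_0\star\varphi_0=\tfrac12(\w_1-i\w_2),\qquad B:=\varphi_0\star\phi_0=\tfrac12(\w_3-i\w_4).
\]
The functions
\[
w_1=\lambda_0\beta^{-2}u_x,\qquad w_2=\beta^{-2}u_t,\qquad w_3=-\lambda_0\,\partial_{\lambda_0}u
\]
are the three exponentially decaying solutions of \cite[Theorem 2]{HP}. The fourth solution $w_4$ tends exponentially fast to $\pm4i\lambda_0/\beta$ as $x\to\pm\infty$. With $\Si(x)=\int_0^xy^{-1}\sin y\,dy$, the function
\[
w_4^\eps=w_4-\frac{8i\lambda_0}{\pi\beta}\Si(\eps x)
\]
belongs to $L^2(\R)$ for $\eps>0$, and converges to $w_4$ locally uniformly as $\eps\to0$.

For $f\in L^2(\R)$, set $\hat f(k,\lambda)=\omega(\Psi_{-k,\lambda}(\cdot,0),f)$. By \eqref{sep}, this is defined for almost every real $k$ as a combination of $L^2$ Fourier transforms. A \emph{wave packet} is a function $\int a(k)\Psi_{k,\lambda(k)}\,dk$, where $a\in L^2$ is supported in a compact interval of $\R\setminus\{0,\pm2\}$ and $\lambda(k)$ is a continuous root. By \eqref{sep}, wave packets are $L^2$ solutions of \eqref{linC}.

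\begin{theorem}\label{t:KMB}
Consider KMB with any $\lambda_0>1$.
\begin{enumerate}
\item For every $f\in L^2(\R)$ and $t\in\R$, with convergence in $L^2(\R)$,
\begin{equation}\label{expand}
S(t,0)f=\lim_{\eps\to0}\Big[c_1^\eps\w_1+c_2\w_2+c_3\w_3+c_4\w_4^\eps+\frac1{2\pi}\int_{|k|>\eps}\sum_\lambda\frac{\hat f(k,\lambda)}{2ik\lambda}\Psi_{k,\lambda}\,dk\Big].
\end{equation}
The integral is an $L^2$ Fourier integral. With $\gamma=\beta/(4i\lambda_0^2)$, the coefficients are computed at $t=0$ by
\[
c_1^\eps=\gamma\,\omega(\w_4^\eps,f),\quad c_2=\gamma\,\omega(\w_3,f),\quad c_3=-\gamma\,\omega(\w_2,f),\quad c_4=-\gamma\,\omega(\w_1,f).
\]
\item At $t=0$, the closed span of $\w_1,\w_2,\w_3$ and all wave packets is the hyperplane $\{f\in L^2(\R):\omega(\w_1,f)=0\}$.
\item The spectrum and the essential spectrum of the monodromy operator $\cM=S(T,0)$ in $L^2(\R)$ both equal
\[
\Sigma=\{z\in\C:|z|=1\}\cup[e^{-T},e^T].
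\]
The only eigenvalue is $1$. Its eigenspace is spanned by $\w_1,\w_2$, and its generalized eigenspace by $\w_1,\w_2,\w_3$.
\end{enumerate}
\end{theorem}

\begin{remark}
The expansion conjectured in \cite[Section 5.2.3]{HP} uses the three decaying solutions and the $\Psi_{k,\lambda}$ with real $k$. We show below that $\omega(\w_1,\cdot)$ annihilates all of them. Since $\w_1$ is a Schwartz function, that expansion fails for $v(\cdot,0)=iu_x(\cdot,0)$, even if its integral is only required to converge in tempered distributions. The functional $\omega(\w_1,\cdot)$ is a multiple of the variation of the momentum, so the missing mode is excited exactly by the perturbations that change the momentum to first order.
\end{remark}

\begin{remark}
For $f\in L^1\cap L^2$, the coefficient $c_1^\eps$ converges to $\gamma\,\omega(\w_4,f)$. Then \eqref{expand} is an expansion over the four solutions $\w_1,\dots,\w_4$, as for the NLS soliton, with a principal value integral converging in $L^2_{\rm loc}$.
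\end{remark}

\subsection{Solutions related to $\lambda=\pm\lambda_0$}
Let $f\in C_c^\infty(\R)$ and $s=0$. Average \eqref{formula} over $\Gamma_+$ and $\Gamma_-$, and move both contours to the real line. The pole at $k=0$ is simple, and its two half-residues cancel. We obtain
\begin{equation}\label{pv}
S(t,0)f=\int Qf\,dy+\frac1{2\pi}\,{\rm p.v.}\!\int_\R\int Ef\,dy\,dk,\qquad Q=\frac i2\Big(\Res_{k=-i\beta}E-\Res_{k=i\beta}E\Big).
\end{equation}
From now on, the first factor of a tensor product is evaluated at $(x,t)$ and the second at $(y,0)$.

Near $\lambda_0$ take the branch $ik=2\sqrt{\lambda^2-1}$, and define $G_\pm$ as in Lemma~\ref{l:res}. By \eqref{EG} and \eqref{Phi}, the root $\lambda=\lambda_0$ contributes to $Q$ the term
\[
Q_0=\Res_{\lambda=\lambda_0}(G_+\star G_+-G_-\star G_-)=\Res_{\lambda=\lambda_0}\Phi\star(2G_+-\Phi)=2\,\Phi(\lambda_0)\star\Res_{\lambda=\lambda_0}G_+ .
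\]
At a single point $(x,t)$, we have $D=I+(\lambda-\lambda_0)^{-1}\varphi_0\otimes\chi$, and $D^{-1}$ takes the value $-\chi\otimes\varphi_0/(2\lambda_0)$ at $\lambda_0$. The bracket in \eqref{M}, multiplied by the exponential, sends $\chi(y,0)$ to $\chi_+(x,t)$. Since $\det(\chi,\chi_+)=-\beta$, it follows that
\[
\Res_{\lambda=\lambda_0}G_+=\frac\beta{2\lambda_0}\,\varphi_0\otimes\varphi_0 .
\]
Moreover $\Phi(\lambda_0)=(\varphi_0\otimes\phi_0-\phi_0\otimes\varphi_0)/(2\lambda_0)$. By \eqref{star},
\[
Q_0=\frac\beta{2\lambda_0^2}(A\otimes B-B\otimes A).
\]
By \eqref{conj}, the root $-\lambda_0$ contributes $\cC Q_0\cC$. As $\cC(a\otimes b)\cC=-\cC a\otimes\cC b$, we conclude that
\begin{equation}\label{Q}
Q=\gamma\,(\w_1\otimes\w_4-\w_4\otimes\w_1+\w_2\otimes\w_3-\w_3\otimes\w_2).
\end{equation}

\subsection{Solutions related to $\lambda=\pm1$}
Let $\nu=N_x/N$. Formula \eqref{KMB} gives $u_x=-(1+u)\nu$. Using \eqref{DT} and $N_x=2\lambda_0(|p|^2-|q|^2)$, we compute
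\[
\psi_{0,1}=\frac1{2(1-\lambda_0)}\begin{pmatrix}1+u-\nu\\-1-\bar u-\nu\end{pmatrix}.
\]
Together with \eqref{conj}, this yields
\[
\Psi_{0,\pm1}=-\frac2{\lambda_0}\w_1\pm i\mathbf z,\qquad z=i\beta^{-2}\big[(1+u)^2+\nu^2\big],
\]
where $\mathbf z=(z,\bar z)^T$ tends exponentially fast to $\mathbf e=(i,-i)^T$ as $|x|\to\infty$. Hence
\begin{equation}\label{res0}
\Res_{k=0}E=\frac{\Psi_{0,1}\otimes\Psi_{0,1}-\Psi_{0,-1}\otimes\Psi_{0,-1}}{2i}=-\frac2{\lambda_0}(\w_1\otimes\mathbf z+\mathbf z\otimes\w_1).
\end{equation}

Near $k=0$, each $m_{jl}$ in \eqref{E} is a multiple of $1/k$ plus a bounded function. Also
\[
\frac1{2\pi}\,{\rm p.v.}\!\int_{-\eps}^\eps\frac{e^{ikX}}k\,dk=\frac i\pi\Si(\eps X).
\]
So the part $|k|<\eps$ of the integral in \eqref{pv} is the operator with kernel $\frac i\pi\Si(\eps X)\Res_{k=0}E$, plus operators of the form \eqref{planch} with uniformly bounded multipliers supported in $[-\eps,\eps]$. The latter tend to zero strongly in $L^2(\R)$.

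For the first kernel we use the estimates
\[
\|\Si(\eps(\cdot-y))-\Si(\eps\,\cdot)\|_{L^2}\le C\eps^{1/2}|y|,\qquad\|(\mathbf z-\mathbf e)\Si(\eps\,\cdot)\|_{L^2}\le C\eps ,
\]
and the decay of $\w_1$. By \eqref{res0}, up to an error $O(\eps^{1/2})$ in the Hilbert--Schmidt norm, this kernel equals
\[
\frac{2i}{\pi\lambda_0}\big[\w_1\otimes\Si(\eps y)\mathbf e-\Si(\eps x)\mathbf e\otimes\w_1\big]
=\gamma\big[\w_1\otimes(\w_4^\eps-\w_4)-(\w_4^\eps-\w_4)\otimes\w_1\big].
\]
Adding it to \eqref{Q} replaces $\w_4$ by $\w_4^\eps$. Thus $S(t,0)f$ equals the bracket in \eqref{expand} plus $R_\eps f$, where the operators $R_\eps$ are bounded on $L^2(\R)$ and tend to zero strongly. For fixed $\eps$, the bracket is a bounded operator applied to $f$, by \eqref{planch}. The identity therefore extends from $C_c^\infty(\R)$ to $L^2(\R)$, which proves (1).

For (2), note that $w_1$ is odd in $x$ while $w_2,w_3$ are even. So $\omega(\w_1,\w_j)=0$ for $j\le3$. Since $\varphi_0$ decays and $\psi_{k,\lambda}$ is bounded for real $k$, identity \eqref{wr} gives $\omega(A,\Psi_{k,\lambda})=0$. By \eqref{conj} the same holds for $\cC A$, and hence for $\w_1=A+\cC A$. So the closed span lies in the hyperplane. Conversely, if $\omega(\w_1,f)=0$, then $c_4=0$. By \eqref{planch} and dominated convergence, the integral in \eqref{expand} is an $L^2$ limit of sums of wave packets. So $f$ belongs to the closed span.

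\subsection{Floquet spectrum}
The matrix $D$ is $T$-periodic, so
\begin{equation}\label{floq}
\Psi_{k,\lambda}(x,t+T)=e^{-k\lambda T}\Psi_{k,\lambda}(x,t).
\end{equation}
For real $k$, the numbers $e^{-k\lambda T}$ fill out $\Sigma$. Likewise $A$ is $T$-periodic, and
\[
B(x,t+T)=B(x,t)+4i(1-2\lambda_0^2)T\,A(x,t).
\]
Hence $\cM\w_1=\w_1$, $\cM\w_2=\w_2$ and $\cM\w_3=\w_3+4(1-2\lambda_0^2)T\,\w_2$.

\emph{Point spectrum.} Pairing with wave packets, and using \eqref{floq} and the conservation of $\omega$, we get $\widehat{\cM f}=e^{-k\lambda T}\hat f$. Suppose that $(\cM-\mu)^jf=0$ with $f\in L^2(\R)$. The level sets of $e^{-k\lambda T}$ are countable, so $\hat f=0$ almost everywhere. Passing to the limit in \eqref{expand} on bounded intervals, we see that $f$ is a combination of $\w_1,\dots,\w_4$. Since $\w_4\notin L^2(\R)$, it is a combination of $\w_1,\w_2,\w_3$. This proves the claims about eigenvalues.

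\emph{Essential spectrum.} Apply \eqref{weyl} from the Appendix to $\Psi_{k,\lambda}$ with real $k$. By \eqref{floq}, the functions $g_\eps\Psi_{k,\lambda}(\cdot,0)$ are approximate eigenvectors of $\cM$. They are bounded below in norm and tend weakly to zero. So $\cM-\mu$ is not Fredholm for any $\mu\in\Sigma$.

\emph{Resolvent set.} For $h$ holomorphic near $\Sigma$ with $h(1)=0$, define
\[
\mathcal G(h)f=\frac1{2\pi}\int_\R\sum_\lambda h(e^{-k\lambda T})\frac{\hat f(k,\lambda)}{2ik\lambda}\Psi_{k,\lambda}(\cdot,0)\,dk .
\]
The zero of $h$ removes the pole at $k=0$, and the sum over $\lambda$ is regular at $k=\pm2$. So $\mathcal G(h)$ is bounded, by \eqref{planch}. Replacing $\Psi_{k,\lambda}(\cdot,0)$ by $\Psi_{k,\lambda}(\cdot,t)$ gives an $L^2$ solution, so $\cM\mathcal G(h)=\mathcal G(zh)$. The kernel $Q$ at $t=jT$ is an affine function of $j$. Taking the second difference of \eqref{pv} at $t=0,T,2T$, we therefore obtain
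\[
(\cM-I)^2=\mathcal G\big((z-1)^2\big).
\]
For $\mu\notin\Sigma$ and $h(z)=(z-1)^2/(z-\mu)$, it follows that
\[
(\cM-\mu)\big[\mathcal G(h)-(\cM+\mu-2)\big]=(\mu-1)^2I .
\]
Thus $\cM-\mu$ is surjective. It is injective because $\mu$ is not an eigenvalue. This completes the proof of Theorem~\ref{t:KMB}.

\section{Conclusion}\label{s:concl}

The completeness problem of \cite{HP} has different answers for the two breathers. At AB the known solutions suffice. At KMB one must add a mode that does not decay, and its tails are cancelled by the long waves of the continuous spectrum. For all breathers, localized perturbations can grow exactly as fast as on the constant wave, and no faster.

For PRW and higher rogue waves, the discrete poles merge with the pole at $k=0$. Theorems~\ref{t:formula} and \ref{t:growth} apply to them, but we have not derived an analogue of \eqref{expand} on the real $k$-axis. It would also be of interest to extend Theorem~\ref{t:growth} to breathers on periodic backgrounds, where the identity \eqref{cancel} is still available.

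\appendix

\section{Proof of Theorem \ref{t:growth}}\label{a:growth}

\subsection{Upper bound}
All constants here depend only on the parameters $\lambda_j$. For $|\tau|\le1$ the bound follows from Gronwall's inequality, so let $|\tau|\ge1$. Take $\vartheta\in C_c^\infty(\R)$ equal to one near $[-\rho,\rho]$, and extend it by one near the disc $|k|\le\rho$. By \eqref{planch}, the part of \eqref{formula} with the factor $1-\vartheta$ is bounded uniformly in $t$ and $s$. The remaining part has the kernel
\[
K=\frac1{2\pi}\int_{\Gamma_\pm}\vartheta E\,dk .
\]
We show that, for some $C_0\geq1$ and $\eta>0$,
\begin{equation}\label{kernel}
|K|\le\begin{cases}C\tau^2X^{-2},&|X|\ge C_0|\tau|,\\[1mm]
Ce^{(1-\eta)|\tau|}+Ce^{|\tau|}\dfrac{|\tau|^{1/2}}{|\tau|+X^2},&|X|\le C_0|\tau| .\end{cases}
\end{equation}
The right-hand side has integral at most $Ce^{|\tau|}$ in $X$. Young's inequality then gives the upper bound.

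\emph{The region $|X|\ge C_0|\tau|$.} Both branches of $k\lambda$ are analytic on the circle $|k|=\rho$ and imaginary at $k=\pm\rho$. So we can choose $C_0$ with $|\re(k\lambda)|\le C_0|\im k|$ on $\Gamma_\pm$. Use $\Gamma_+$ for $X>0$ and $\Gamma_-$ for $X<0$. Then $|e^{ikX-k\lambda\tau}|\le1$ on the contour, and two integrations by parts against $e^{ikX}$ give the first bound.

\emph{The region $|X|\le C_0|\tau|$.} For real $k$ let $\sigma(k)=|\re(k\lambda)|$. Then $\sigma^2=1-\frac14(k^2-2)^2$ on $[-2,2]$, and $\sigma=0$ elsewhere. Choose $\delta\in(0,\frac14)$ so that the discs $|k\mp\sqrt2|\le2\delta$ contain no point of $\cP$ other than possibly their centres. Let $I_\pm$ be the real intervals $|k\mp\sqrt2|\le\delta$. Choose $\eta\in(0,\frac14)$ so that $\sigma\le1-2\eta$ outside the interiors of $I_\pm$.

Deform $\Gamma_+$ to the real line, with upper half-circles of a small fixed radius $\eps$ around $\pm2$, $\pm\sqrt2$ and the real points of $\cP$. The residues at the poles that are crossed are $O(|\tau|^{2n})$, by Lemma~\ref{l:res}(2). On the new contour, the amplitudes $\frac{ik}{2\lambda}M\star M$ are bounded on the support of $\vartheta$. If $\eps$ is small enough, the part of the contour away from $I_\pm$ contributes $O(e^{(1-\eta)|\tau|})$.

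Consider the part over one of the intervals, say $I$, with centre $k_*$. Continue $\sigma$ analytically from $I$. The two terms of $E$ contain the factors $e^{ikX\pm\sigma(k)|\tau|}$, and the term with the minus sign contributes $O(1)$. Write the other term as
\[
F(k)e^{ikX+\sigma(k)|\tau|},\qquad F=F_0+F_1,
\]
where $F_1$ is the principal part of $F$ at $k_*$.

To estimate $F_1$, regard $F$ as the product of this term with $e^{-ikX-\sigma(k)|\tau|}$. The Taylor coefficients of the latter factor at $k_*$, up to order $2n$, are $O(|\tau|^{2n}e^{-|\tau|})$. By Lemma~\ref{l:res}(2), the coefficients of $F_1$ are therefore $O(|\tau|^{4n}e^{-|\tau|})$. So $F_1$ contributes $O(|\tau|^{4n}e^{C\eps|\tau|})$, which is $O(e^{|\tau|/2})$ for small $\eps$.

The regular part $F_0$ is the Cauchy integral of $F$ over $|k-k_*|=2\delta$, where $F$ is uniformly bounded. Hence $F_0$ and its first two derivatives are uniformly bounded for $|k-k_*|\le\delta$, and we may straighten the contour to $I$. On $I$ we have $\sigma\le1-c(k-k_*)^2$ and $|\sigma'|\le C|k-k_*|$. Consequently
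\[
\int_I|F_0|e^{\sigma|\tau|}dk\le Ce^{|\tau|}|\tau|^{-1/2},\qquad\int_I\big|\partial_k^2(F_0e^{\sigma|\tau|})\big|\,dk\le Ce^{|\tau|}|\tau|^{1/2}.
\]
For $X^2\le|\tau|$ use the first estimate. For $X^2\geq|\tau|$ integrate by parts twice and use the second; the boundary terms are $O(|\tau|e^{(1-2\eta)|\tau|})$. This proves \eqref{kernel}.

\subsection{Lower bound}
Let $g\in C_c^\infty(\R)$ have unit $L^2$ norm, and put $g_\eps(x)=\eps^{1/2}g(\eps x)$. For real $k$ and $\lambda\notin\Lambda$, the function $g_\eps\Psi_{k,\lambda}$ solves \eqref{linC} up to an error $O(\eps)$ in $L^2(\R)$, locally uniformly in time. By Duhamel's formula, for fixed $t$ and $s$,
\begin{equation}\label{weyl}
\big\|S(t,s)\big(g_\eps\Psi_{k,\lambda}(\cdot,s)\big)-g_\eps\Psi_{k,\lambda}(\cdot,t)\big\|_{L^2}\to0\qquad(\eps\to0).
\end{equation}
Let $\lambda_*=1/\sqrt2$, and let $m$ be the number of parameters equal to $\lambda_*$.

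\emph{The case $m=0$.} The matrices $D(\lambda_*)^{\pm1}$ are bounded on $\R^2$. So $|\Psi_{\mp\sqrt2,\lambda_*}|$ is comparable to $e^{\pm t}$, uniformly in $x$. Then \eqref{weyl} gives $\|S(t,s)\|\ge ce^{|t-s|}$.

For $m\geq1$ we prove $\|S(t,0)\|\ge ce^{|t|}$ by induction on $m$. Multiplying $u$ by a constant of modulus one does not change $\|S(t,s)\|$. Also, a transformation of $u=1$ with a single exponential Lax solution produces such a constant, so a first step of this kind can be discarded.

\emph{The case $m=1$.} By permutability, we may assume that $\lambda_*$ is used last. The last Lax solution is then $\tilde D(\lambda_*)(\chi_++\chi_-)$. Here $\tilde D$ is the product of the other Darboux matrices, so $\tilde D(\lambda_*)^{\pm1}$ are bounded, and $\chi_\pm$ are exponential Lax solutions for $u=1$ with $|\chi_\pm|=b_\pm e^{\pm t/2}$. If $b_+b_-=0$, we move this step to the front and discard it, which reduces the claim to the case $m=0$.

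Otherwise, let $u'$ be the breather obtained by omitting $\chi_-$. By the same reduction, its propagator $S'$ satisfies $\|S'(t,s)\|\ge ce^{|t-s|}$ for all $t,s$. By \eqref{DT}, $|u-u'|\le Ce^{-t}$ for $t\ge0$. Duhamel's formula and the upper bound give
\[
\|S(t,s)-S'(t,s)\|\le Ce^{-s}e^{t-s},\qquad t\ge s\ge0 .
\]
For a fixed large $s$, we get $\|S(t,s)\|\ge\frac c2e^{t-s}$. Since $\|S(t,0)\|\ge\|S(t,s)\|/\|S(0,s)\|$, the bound follows for $t\ge0$. For $t\le0$, omit $\chi_+$ instead.

\emph{The case $m\ge2$.} By permutability, we may assume that $\lambda_1=\lambda_2=\lambda_*$. If the first step uses a single exponential, discard it. Otherwise it uses a Lax solution $\chi$ and produces a translate of AB, with some period $L$. By \cite[Appendix A]{HP}, the Lax solutions for this AB at $\lambda_*$ are spanned by $\varphi_0=2\lambda_*\chi^\dagger/|\chi|^2$ and a solution $\phi_0$, where $\varphi_0$ and $\phi_0+4\lambda_*x\varphi_0$ are $L$-antiperiodic. So the direction of any nonzero such solution at the point $(jL,0)$ tends to that of $\varphi_0(0,0)$ as $j\to\infty$.

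Pass to a subsequence along which all the projections $P_l(jL,0)$ converge. By continuous dependence for the Lax system, applied step by step, the translates $u(\cdot+jL,\cdot)$ converge locally uniformly to a breather $u'$ whose second step uses $\varphi_0$. By \eqref{DT}, this step undoes the first. So $u'$ is a breather with parameters $\lambda_3,\dots,\lambda_n$. The translates are uniformly bounded, so by Duhamel's formula their propagators converge strongly to the propagator $S'$ of $u'$. Hence $\|S(t,0)\|\ge\|S'(t,0)\|\ge ce^{|t|}$ by the induction hypothesis. This completes the proof of Theorem~\ref{t:growth}.

\end{document}
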